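# Sharp Regret Bounds Against the Best Budget-Balanced Price Distribution in Bilateral Trade

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lunghi, Piccinato, Castiglioni and Marchesi proved that one-bit feedback suffices for $\tilde O(T^{3/4})$ regret against the best budget-balanced distribution over price pairs, provided the valuations have joint density at most $\sigma$. Their bound hides a factor $\sigma$. We show that the minimax regret, as a function of both parameters, is
$$\tilde\Theta\big(\min\{T,\ T^{3/4}+T^{2/3}\log^{1/3}\sigma\}\big).$$
Thus the rate $T^{3/4}$ survives up to $\sigma=\exp(T^{1/4})$, and essentially no further. Our algorithm does not know $\sigma$, needs a bound only on the marginal densities, and never runs a deficit. For independent valuations we remove the density assumption entirely and improve the rate to the optimal $\tilde\Theta(T^{2/3})$.

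## 1. Problem and results

### 1.1 Model

In rounds $t=1,\dots,T$, a seller and a buyer have valuations $(s_t,b_t)$ drawn i.i.d. from an unknown law $\mathcal P$ on $[0,1]^2$. The learner posts prices $z_t=(p_t,q_t)\in[0,1]^2$ and observes only the bit $\mathbf 1\{s_t\le p_t,\ b_t\ge q_t\}$. Its realized profit $\pi_t$ is $q_t-p_t$ times this bit. The expected gain from trade and expected profit are
$$G(p,q)=\mathbb E[(b-s)\mathbf 1\{s\le p,\ b\ge q\}],\qquad \Pi(p,q)=(q-p)\Pr(s\le p,\ b\ge q).$$
The benchmark and regret are those of [1]:
$$\mathrm{OPT}=\sup\{\mathbb E_\gamma G:\ \mathbb E_\gamma\Pi\ge0\},\qquad R_T=T\cdot\mathrm{OPT}-\sum_{t=1}^TG(z_t),$$
where $\gamma$ ranges over distributions on price pairs.

An algorithm is *globally budget balanced* (GBB) if $\sum_{t\le T}\pi_t\ge0$ almost surely. We call it *solvent* if its cumulative profit is nonnegative after every round, on every sequence of valuations.

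Throughout, $\tilde O$ hides only absolute constants and fixed powers of $\log(T/\delta)$, where $\delta$ is the failure probability. It hides nothing that depends on $\mathcal P$. We assume that $T$ exceeds an absolute constant.

### 1.2 Best previous results

Bernasconi, Castiglioni, Celli and Fusco [2] introduced this benchmark. The main theorem of [1] gives $R_T=\tilde O(T^{3/4})$ and budget balance with high probability, when the joint density is bounded by a constant $\sigma$. Tracking $\sigma$ in that proof gives $\tilde O(\sigma T^{3/4})$. Retuning its grid for a known $\sigma$ gives $\tilde O(\sqrt\sigma\,T^{3/4})$, which is vacuous once $\sigma\ge\sqrt T$. The same paper shows that unrestricted correlated valuations force linear regret.

Lunghi, Castiglioni and Marchesi [4] obtained almost-sure budget balance and robustness to adversarial corruption. They keep the bounded-density assumption, the exponent $3/4$, and a linear dependence on the density bound. We do not consider corruption.

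Castiglioni, Lunghi and Marchesi [5] learn a bivariate CDF uniformly to accuracy $\varepsilon$ from $\varepsilon^{-3}\log^{O(1)}(\sigma/\varepsilon\delta)$ one-bit queries. Their stated applications concern other objectives. Using their estimator in an explore-then-commit scheme suggests a bound of the form $T^{3/4}\log^{O(1)}(\sigma T)$ for our problem.

Chen, Jin, Lu and Zhang [3] proved two lower bounds on the worst-case expected regret of GBB algorithms against the best *single price*. They therefore also hold against OPT:

- **(LB1)** $\Omega(T^{3/4})$ for correlated valuations with density at most an absolute constant $\sigma_0$.
- **(LB2)** $\Omega(T^{2/3})$ for independent valuations.

For independent valuations they match (LB2), but only against the single-price benchmark. For the different objective of profit maximization, $\tilde O(T^{2/3})$ regret was recently proved in [6]; see also [7]. To our knowledge, no bound against OPT with exponent below $3/4$ was known for independent valuations, and no sublinear bound was known for them without a density assumption.

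### 1.3 New results

Define the *resolution* $\ell(\mathcal P)$ as the least integer $\ell\ge0$ such that every closed interval of length $2^{-\ell}$ has probability at most $1/T$ under each marginal. It is $\infty$ if there is no such integer. Necessarily $2^{\ell(\mathcal P)}\ge T$.

If both marginal densities are at most $\sigma$, then $\ell(\mathcal P)\le\lceil\log_2(\sigma T)\rceil$. This holds in particular when the joint density is at most $\sigma$.

Let $\Gamma_L$ be the set of multiples of $2^{-L}$ in $[0,1]$. Let $\mathrm{OPT}_L$ be the benchmark restricted to distributions on $\Gamma_L^2$.

**Theorem 1 (correlated valuations).**

(a) There is a solvent algorithm, given only $T$ and $\delta$, such that for every $\mathcal P$, with probability at least $1-\delta$,
$$R_T=\tilde O\big(T^{3/4}+T^{2/3}\ell(\mathcal P)^{1/3}\big).$$
In particular, if both marginal densities are at most $\sigma$, then $R_T=\tilde O(T^{3/4}+T^{2/3}\log^{1/3}\sigma)$.

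(b) For each integer $L\ge\log_2T$ there is a solvent algorithm such that for every $\mathcal P$, with probability at least $1-\delta$,
$$T\cdot\mathrm{OPT}_L-\sum_tG(z_t)=\tilde O(T^{3/4}+T^{2/3}L^{1/3}).$$

Here $\sigma$ does not multiply the $T^{3/4}$ term at all. The theorem therefore also improves on the explore-then-commit bound suggested by [5]. The additive term is optimal.

**Theorem 2 (lower bound).** There is an absolute constant $c>0$ with the following property. For every $\sigma\ge T^7$ and every algorithm, some $\mathcal P$ with joint density at most $\sigma$ has
$$\mathbb E R_T\ge c\min\{T,\ T^{2/3}\ln^{1/3}\sigma\}.$$
This holds even if the algorithm ignores the budget constraint and observes both $b_t$ and $\mathbf 1\{s_t\le p_t\}$.

**Corollary.** For every $\sigma\ge\sigma_0$, the minimax expected regret of GBB algorithms over laws with joint density at most $\sigma$ is
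$$\tilde\Theta\big(\min\{T,\ T^{3/4}+T^{2/3}\log^{1/3}\sigma\}\big).$$

This follows from Theorem 1(a) with $\delta=1/T$, Theorem 2 and (LB1). When $\sigma<T^7$, (LB1) alone gives the lower bound.

**Theorem 3 (independent valuations).** There is a solvent algorithm, given only $T$ and $\delta$, such that for **every** product law $\mathcal P$, atoms allowed, with probability at least $1-\delta$,
$$R_T=\tilde O(T^{2/3}).$$
By (LB2), this is optimal up to logarithmic factors.

### 1.4 Methods and credit

Section 2 reduces the constrained problem to $O(\log^2T)$ unconstrained problems, each with a *fixed* Lagrange multiplier. This lets us use elimination algorithms. These algorithms probe each range of seller prices at the most generous buyer price that is still a candidate for that range. Such probes are nearly optimal actions, and they see all the probability mass that still matters.

Several ingredients come from earlier work.

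- The profit-collection grid is from [2].
- Switching to profit collection when the budget is below 1, with multipliers capped at $O(\log T)$, is from [4].
- Tying the multiplier to the current budget is standard in queue-based optimization [11]. Our localization of the best multiplier resembles one-dimensional convex bandit search [12].
- The integral decomposition and its estimator are from [1], building on [8].
- Adaptive subdivision by probability mass appears in [5], and elimination with auxiliary low-regret queries appears in [6].
- The tree of ratios in Section 5 adapts the fractal elimination of [3].

## 2. Removing the budget constraint

Set
$$r=\lceil\tfrac13\log_2T\rceil,\qquad K=2^r,\qquad\bar\lambda=4(r+1),\qquad\delta'=\delta/(4T).$$
For a finite set $Z$ of price pairs, define
$$D(\lambda)=\max_{z\in Z}\big(G(z)+\lambda\Pi(z)\big),\qquad\Delta_\lambda(z)=D(\lambda)-G(z)-\lambda\Pi(z).$$
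Thus $\Delta_\lambda\ge0$ on $Z$.

**Proposition 4.** Suppose that for each $\lambda\in[0,\bar\lambda]$ there is an algorithm $\mathcal B_\lambda$ that plays in $Z$, with no budget constraint, and satisfies $\sum_{t\le T}\Delta_\lambda(z_t)\le\mathcal R$ with probability at least $1-\delta'$. Put
$$v=\min\Big\{\mathrm{OPT},\ \min_{0\le\lambda\le\bar\lambda}D(\lambda)\Big\}.$$
Then there is a solvent algorithm, which need not know $\mathcal R$, such that with probability at least $1-\delta$,
$$Tv-\sum_tG(z_t)=\tilde O(\mathcal R+T^{2/3}).$$

### 2.1 Collecting profit

Let $\mathcal F$ consist of the pairs $(p,q)\in\Gamma_r^2$ with $q-p=2^j/K$ for some $j\in\{0,\dots,r\}$. Then $|\mathcal F|\le K(r+1)$. Put $\Pi^*=\max_{\mathcal F}\Pi\ge0$. The next lemma is essentially from [1, 2]. We include a direct proof.

**Lemma 5.** For every $\mathcal P$, $\ \mathrm{OPT}\le(\bar\lambda/2)\Pi^*+4/K$.

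*Proof.* A feasible $\gamma$ has $\mathbb E_\gamma G\le\mathbb E_\gamma(G+\Pi)$. Also
$$(G+\Pi)(p,q)\le\mathbb E[(b-p)_+\mathbf 1\{s\le p\}]+\mathbb E[(q-s)_+\mathbf 1\{b\ge q\}].$$
Round $p$ up to $p'\in\Gamma_r$. Then
$$(b-p)_+\mathbf 1\{s\le p\}\le\frac2K+\sum_{j=0}^r\frac{2^j}K\,\mathbf 1\Big\{s\le p',\ b\ge p'+\frac{2^j}K\Big\}.$$
Each summand has expectation at most $\Pi^*$, so the first expectation is at most $2/K+(r+1)\Pi^*$. Rounding $q$ down gives the same bound for the second. ∎

The *safe learner* runs UCB [9] on $\mathcal F$ with reward $\pi_t\in[0,1]$. It uses confidence radius $\sqrt{\ln(2|\mathcal F|T/\delta')/(2n)}$ for an arm pulled $n$ times. With probability at least $1-\delta'$, all confidence intervals are valid. Each pull of an arm after its first then loses at most twice the current radius. By Cauchy–Schwarz,
$$\sum_{\text{safe rounds}}(\Pi^*-\Pi(z_t))=\tilde O(\sqrt{KT})=\tilde O(T^{2/3}).\tag{1}$$

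### 2.2 The master algorithm

Let $B_t=\sum_{i<t}\pi_i$ and $\lambda_t=\bar\lambda(1-B_t/\sqrt T)_+$.

The master keeps a threshold $\theta$, initially 1. It also keeps a partition of $[0,\bar\lambda]$ into intervals, initially a single interval. Each interval $J$, with endpoints $J^-<J^+$, holds three things:

- an *anchor* $\mu$, initially $J^-$;
- its own copy of $\mathcal B_\mu$;
- a counter, initially 0.

A copy sees only the rounds in which it plays. Round $t$ proceeds as follows.

1. If $B_t<1$, the safe learner plays and the round ends.
2. Otherwise, find the interval $J$ containing $\lambda_t$. Its copy plays, and $(\mu-\lambda_t)\pi_t$ is added to its counter.
3. If the counter now exceeds $\theta$, *retire* the copy. If $\mu=J^-$, give $J$ the anchor $J^+$, a fresh copy and a zero counter. If $\mu=J^+$, *split* $J$ into two newly initialized halves.
4. If four intervals of the same length have been split under the current $\theta$, double $\theta$, discard all copies, and restart from the one-interval partition. The budget and the safe learner are not reset.

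### 2.3 Proof of Proposition 4

**Solvency.** Safe rounds have nonnegative profit. Every other round starts with budget at least 1 and loses at most 1.

**Number of copies.** The counter of $J$ never exceeds $T|J|$. Hence intervals of length at most $1/T$ are never split, and each value of $\theta$ sees $O(\log T)$ splits. Also, $\theta$ is doubled only while $\theta<\bar\lambda T$. So there are $O(\log^2T)$ copies in total.

**A good event.** Put $\xi=2\bar\lambda\sqrt{2T\ln(2/\delta')}$. Index the copies in order of first use, and write $t\in c$ if copy $c$ plays round $t$. Whether $t\in c$ is decided before $(s_t,b_t)$ is drawn, so each copy faces i.i.d. valuations.

Apply the hypothesis, Azuma's inequality and a union bound over at most $T$ used copies. With probability at least $1-\delta$, (1) holds, $\sum_t\lambda_t(\Pi(z_t)-\pi_t)\le\xi$, and every copy $c$, with anchor $\mu$, satisfies
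$$\sum_{t\in c}\Delta_\mu(z_t)\le\mathcal R,\qquad\Big|\sum_{t\in c}(\mu-\lambda_t)(\pi_t-\Pi(z_t))\Big|\le\xi.\tag{2}$$
We work on this event.

**The threshold never exceeds $2(\mathcal R+\xi)$.** Let $\lambda^*$ minimize $D$ on $[0,\bar\lambda]$. For $z\in Z$ and any anchor $\mu$,
$$(\lambda^*-\mu)\Pi(z)\le D(\lambda^*)-G(z)-\mu\Pi(z)\le\Delta_\mu(z).\tag{3}$$
Suppose $\theta\ge\mathcal R+\xi$. Consider a copy belonging to $J$ in either of these cases:

- $\mu=J^+$ and $\lambda^*\ge J^++|J|$;
- $\mu=J^-$ and $\lambda^*\le J^--|J|$.

In both cases $(\mu-\lambda_t)/(\lambda^*-\mu)\in[0,1]$ in every round the copy plays. Multiplying (3) by this ratio gives $(\mu-\lambda_t)\Pi(z_t)\le\Delta_\mu(z_t)$. By (2), the copy's final counter is at most $\mathcal R+\xi\le\theta$, so it is never retired.

An interval is split only after both of its copies are retired. Therefore every split interval satisfies
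$$J^--|J|<\lambda^*<J^++|J|.$$
At most three dyadic intervals of each length satisfy this. So $\theta$ is not doubled again, which proves the claim.

**Rounds played by copies.** Every counter ends at most at $\theta+\bar\lambda$. Since $v\le D(\mu)$, (2) gives
$$\sum_{t\in c}\big(v-G(z_t)-\lambda_t\Pi(z_t)\big)\le\sum_{t\in c}\big(\Delta_\mu(z_t)+(\mu-\lambda_t)\Pi(z_t)\big)\le3(\mathcal R+\xi)+\bar\lambda.\tag{4}$$

**Safe rounds.** In these rounds $G(z_t)\ge0$, $\Pi(z_t)\ge0$ and $\lambda_t\ge\bar\lambda/2$. By Lemma 5 and (1),
$$\sum_{\text{safe}}\big(v-G(z_t)-\lambda_t\Pi(z_t)\big)\le\frac{\bar\lambda}2\sum_{\text{safe}}(\Pi^*-\Pi(z_t))+\frac{4T}K=\tilde O(T^{2/3}).\tag{5}$$

**The multiplier term.** For $B\ge0$, let $\Psi(B)=\int_0^B\bar\lambda(1-u/\sqrt T)_+\,du$. Then $0\le\Psi\le\bar\lambda\sqrt T/2$, and $\Psi'$ is $(\bar\lambda/\sqrt T)$-Lipschitz. Hence
$$\lambda_t\pi_t\le\Psi(B_{t+1})-\Psi(B_t)+\frac{\bar\lambda}{2\sqrt T}.$$
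Summing and using the good event,
$$\sum_t\lambda_t\Pi(z_t)\le\bar\lambda\sqrt T+\xi.\tag{6}$$
Adding (5), (6) and the $O(\log^2T)$ inequalities (4) completes the proof. ∎

## 3. Elimination for a fixed multiplier

We now construct $\mathcal B_\lambda$. This section contains the parts common to Theorems 1 and 3.

### 3.1 The objective

Change coordinates to $X=s$, $Y=1-b$, $x=p$, $y=1-q$. The trade probability is then $H(x,y)=\Pr(X\le x,\ Y\le y)$. Put $\kappa=1/(1+\lambda)$ and $f=\kappa(G+\lambda\Pi)$. Then
$$f(x,y)=\mathbb E\Big[\big(\kappa(1-X-Y)+(1-\kappa)(1-x-y)\big)\mathbf 1\{X\le x,\ Y\le y\}\Big].\tag{7}$$
Writing $1-X-Y=(1-x-y)+(x-X)+(y-Y)$ gives
$$f(x,y)=(1-x-y)H(x,y)+\kappa\int_0^xH(u,y)\,du+\kappa\int_0^yH(x,u)\,du.\tag{8}$$
Define $\Phi(x,y)=x+y+H(x,y)$. The weight in (7) lies in $[-1,1]$ and is 1-Lipschitz in each of $x$ and $y$. Therefore
$$|f(z')-f(z)|\le\Phi(z')-\Phi(z)\qquad\text{whenever }z\le z'\text{ coordinatewise}.\tag{9}$$
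We also use weak duality: $\mathrm{OPT}\le\sup_{[0,1]^2}(G+\lambda\Pi)$ for every $\lambda\ge0$.

Take $Z=\Gamma_L^2$, and call $g(z)=\max_Zf-f(z)\in[0,2]$ the *gap* of $z\in Z$. Thus $\Delta_\lambda=(1+\lambda)g$. The *cost* of a set of rounds is the sum of their gaps.

### 3.2 Measurements

Let $\iota=\ln(2T/\delta')$. A measurement with accuracy $\alpha$ takes $\lceil\iota/\alpha^2\rceil$ rounds. There are two kinds.

A **point measurement** at $z$ posts $z$ repeatedly and returns the trade frequency $\hat H(z)$. It is *accurate* if $|\hat H(z)-H(z)|\le\alpha$.

A **line measurement** at height $y$ posts $(U,y)$, with a fresh uniform $U\in\Gamma_L\setminus\{1\}$ in each round. For every $x\in\Gamma_L$ it returns the frequency of the event "a trade occurs and $U<x$". It is *accurate* if all these frequencies are within $\alpha$ of their means.

The mean is a Riemann sum of a monotone function, and lies within $2^{-L}$ of $\int_0^xH(u,y)\,du$. We use line measurements only with $\alpha\ge2^{-L}$, so all these integrals are estimated within $2\alpha$. Vertical lines are treated symmetrically.

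Given the past, a measurement is inaccurate with probability at most $2e^{-2\iota}$. For points this is Hoeffding's inequality. For lines we use the Dvoretzky–Kiefer–Wolfowitz inequality [10]: an empirical CDF from $n$ samples has uniform error above $\alpha$ with probability at most $2e^{-2n\alpha^2}$. Apply it to the variable that equals $U$ when a trade occurs and 2 otherwise.

At most $T$ measurements are started, so all are accurate with probability at least $1-\delta'$. We assume this through Section 5. An algorithm stops when it reaches the horizon, and our cost bounds also cover interrupted executions.

### 3.3 Phases

The algorithm runs phases $\varepsilon=\frac14,\frac18,\dots,\varepsilon_0$. It keeps an *active set* $\mathcal A$, initially $Z$. At the start of phase $\varepsilon$, the invariant is
$$\mathcal A\text{ contains a maximizer of }f\text{ over }Z,\qquad g\le8\varepsilon\text{ on }\mathcal A.$$
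The phase computes $\hat f$ with $|\hat f-f|\le\varepsilon$ on $\mathcal A$. It then keeps the points with $\hat f\ge\max_{\mathcal A}\hat f-2\varepsilon$. The maximizer survives and all survivors have gap at most $4\varepsilon$, so the invariant persists.

After the last phase, the algorithm plays any survivor, at cost at most $4\varepsilon_0T$. It remains to compute $\hat f$ cheaply.

### 3.4 Blocks

A *block* $I$ is a set of consecutive points of $\Gamma_L$, with minimum $I^-$ and maximum $I^+$. A block on the $x$-axis is *live* if some $(x,y)\in\mathcal A$ has $x\in I$. Let $y_I$ be the **largest** $y$ among such points. The *width* of a live block is
$$d(I)=\Phi(I^+,y_I)-\Phi(I^-,y_I).$$
For blocks $J$ on the $y$-axis, define liveness, $x_J$ and $d(J)$ symmetrically.

For $x\le x'$,
$$\Phi(x',y)-\Phi(x,y)=x'-x+\Pr(x<X\le x',\ Y\le y).$$
We use three facts.

- **(F1)** This increment is nondecreasing in $y$.
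- **(F2)** Such increments over disjoint intervals $(x,x']$ sum to at most 2, even if they are taken at different heights.
- **(F3)** If $I$ is live and $x\in I$, then $g(x,y_I)\le8\varepsilon+d(I)$.

The first two follow from the formula. The third follows from (9), by comparison with an active point of $I\times\{y_I\}$.

## 4. Correlated valuations: proof of Theorem 1

Let $L\ge\log_2T$ and $\ell_*=\min\{L,\ell(\mathcal P)\}$. Let $\varepsilon_0$ be the power of two in $[T^{-1/4},2T^{-1/4})$.

**Proposition 6.** The algorithm below does not use $\ell(\mathcal P)$, and its total cost is $\tilde O(T^{3/4}+T^{2/3}\ell_*^{1/3})$.

Each phase first partitions both axes into $O(1/\varepsilon)$ blocks whose live members have width at most $\varepsilon/8$. It then estimates $f$ on the resulting cells.

### 4.1 Building the partitions

We describe the $x$-axis; the $y$-axis is symmetric. Start with the single block $\Gamma_L$, whose width is at most 2. Run steps $\eta=2,1,\frac12,\dots,\varepsilon/4$. Step $\eta$ reduces the bound on live widths from $\eta$ to $\eta/2$.

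In step $\eta$, process each live block $I$ as follows. Put $\phi(x)=\Phi(x,y_I)$. The first time a value $\phi(x)$ is needed, obtain an estimate $\hat\phi(x)$ by a point measurement with accuracy $\eta/32$. Differences of $\phi$ are thus estimated within $\eta/16$.

Set $a=I^-$. Call $x\ge a$ *low* if $\hat\phi(x)-\hat\phi(a)<\eta/8$, and *high* if $\hat\phi(x)-\hat\phi(a)>\eta/4$. Repeat:

1. If $I^+$ is not high, output the block $[a,I^+]$ and finish with $I$.
2. Otherwise, bisect on the grid between $a$ and $I^+$, keeping a low left end and a high right end. If a midpoint is neither low nor high, stop and call it $c$. If the two ends become adjacent, stop and call the left end $c$.
3. Output the block $[a,c]$. Call this a *cut*. Replace $a$ by $c'=c+2^{-L}$, which is at most $I^+$.

**Widths.** The right end of an output block is not high. So $\phi$ increases by at most $\eta/4+\eta/16\le\eta/2$ across that block. A live sub-block $I'$ has $y_{I'}\le y_I$, and (F1) gives $d(I')\le\eta/2$.

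**Number of blocks.** At a cut, either $c$ or $c'$ is not low. Since $\phi$ is increasing, $\phi(c')-\phi(a)\ge\eta/16$. The intervals $(a,c']$ arising in one step are disjoint. By (F2), the step makes at most $32/\eta$ cuts. Summing over steps, there are at most $1+64/\eta$ blocks after step $\eta$.

**Length of a bisection.** After $k\le L$ halvings, the ends are at distance at most $2^{-k}$. So there are at most $L$ halvings.

Suppose $\ell(\mathcal P)\le L$ and the search is still running after $\ell(\mathcal P)$ halvings. By the definition of resolution, the values of $\phi$ at its ends differ by at most $2/T$. But one end is low and the other is high, so these values differ by more than
$$\eta/16\ge T^{-1/4}/64>2/T.$$
This is a contradiction. Each bisection therefore uses at most $\ell_*$ measurements.

**Cost.** Step $\eta$ uses $O(\ell_*/\eta)$ measurements, each of $O(\iota/\eta^2)$ rounds. By (F3), each round has gap at most $8\varepsilon+\eta\le33\eta$. So the step costs
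$$O(\iota\ell_*/\eta^2).\tag{10}$$

### 4.2 Estimating the objective

For each cell $I\times J$ that meets $\mathcal A$, make a point measurement at its corner $z_0=(I^-,J^-)$. Make one line measurement along $x=I^-$ for each live $I$, and one along $y=J^-$ for each live $J$. Use accuracy $\varepsilon/8\ge2^{-L}$ throughout.

Substituting in (8) estimates $f(z_0)$ within $5\varepsilon/8$. Use this value as $\hat f$ on the whole cell.

An active point $(x,y)$ of the cell has $y\le y_I$ and $I^-\le x\le x_J$. By (9) and (F1),
$$|f(x,y)-f(z_0)|\le[\Phi(x,y)-\Phi(I^-,y)]+[\Phi(I^-,y)-\Phi(I^-,J^-)]\le d(I)+d(J)\le\varepsilon/4.$$
Thus $|\hat f-f|\le\varepsilon$ on $\mathcal A$, as required. The same inequality shows that every measured corner has gap at most $9\varepsilon$.

There are $O(\varepsilon^{-2})$ point measurements with gap $O(\varepsilon)$, and $O(\varepsilon^{-1})$ line measurements with gap at most 2. Together they cost
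$$O(\iota/\varepsilon^3).\tag{11}$$

### 4.3 Total cost

Put $\tau=(\ell_*/T)^{1/3}$.

- Partition steps with $\eta\le\tau$ have gap at most $33\tau$ per round. They cost at most $33\tau T$ in total.
- By (10), steps with $\eta>\tau$ cost $O(\iota\ell_*/\tau^2)$ in each of the $O(\log T)$ phases.
- The costs (11) sum to $O(\iota T^{3/4})$.
- The rounds after the last phase cost $O(T^{3/4})$.

Adding these proves Proposition 6. ∎

**Proof of Theorem 1.** Apply Proposition 4 with $\mathcal R=\tilde O(T^{3/4}+T^{2/3}\ell_*^{1/3})$.

For (b), we have $\mathrm{OPT}_L\le\mathrm{OPT}$ and $\mathrm{OPT}_L\le D(\lambda)$ for all $\lambda\ge0$. Hence $v\ge\mathrm{OPT}_L$.

For (a), take $L=T$. If $\ell(\mathcal P)>T$, the claim follows from $R_T\le2T$. Otherwise, by (9), rounding both coordinates down to $\Gamma_L$ changes $f$ by at most $4/T$. Weak duality then gives $v\ge\mathrm{OPT}-4(1+\bar\lambda)/T$. ∎

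The exponentially large grid never needs to be listed. The active set is always a union of cells in the common refinement of the partitions built so far, which has $O(T^{1/4})$ blocks per axis.

## 5. Independent valuations: proof of Theorem 3

Now $H(x,y)=F_1(x)F_2(y)$ for arbitrary CDFs $F_1,F_2$. Take $L=r$, so the grid has spacing $1/K$ with $K=\Theta(T^{1/3})$.

### 5.1 A coarse grid suffices

**Lemma 7.** For every $z\in[0,1]^2$, $\ \max_Zf\ge f(z)-2/K$.

*Proof.* Fix $y$. By independence and (7),
$$f(x,y)=\mathbb E[\omega(X,x)\mathbf 1\{X\le x\}],\qquad\omega(u,x)=C_y-F_2(y)\big(\kappa u+(1-\kappa)x\big),$$
where $C_y$ depends on neither $u$ nor $x$. For $|x'-x|\le1/K$,
$$f(x',y)-f(x,y)=\mathbb E\big[(\omega(X,x')-\omega(X,x))\mathbf 1\{X\le x'\}\big]+\mathbb E\big[\omega(X,x)(\mathbf 1\{X\le x'\}-\mathbf 1\{X\le x\})\big].$$
The first term is at least $-(1-\kappa)/K$. Where the two indicators differ, $|X-x|\le1/K$, so $|\omega(X,x)-\omega(x,x)|\le\kappa/K$. Therefore
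$$f(x',y)-f(x,y)\ge\omega(x,x)\big(F_1(x')-F_1(x)\big)-1/K.$$
Round $x$ up if $\omega(x,x)\ge0$, and down otherwise. This loses at most $1/K$. Then round $y$ in the same way. ∎

Independence makes all seller valuations between adjacent grid points contribute nearly the same amount per unit of mass. This is what fails in the correlated construction of Section 6.

### 5.2 Estimating the marginals from their product

Let $h=r+1$, and let $\varepsilon_0$ be the power of two in $[20h/K,40h/K)$. In phase $\varepsilon$, all measurements have accuracy $\alpha=\varepsilon/(20h)\ge1/K$.

Form a balanced binary tree of blocks with root $\Gamma_r$ and singleton leaves. It has $K$ internal nodes, arranged in at most $h$ levels. For an internal node $I$, let $c_I$ be the maximum of its left child.

For each live internal node $I$, make point measurements at $(c_I,y_I)$ and $(I^+,y_I)$. Set
$$\rho_I=\frac{(\hat H(c_I,y_I)-\alpha)_+}{\hat H(I^+,y_I)+\alpha}.$$
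The numerator lies in $[H(c_I,y_I)-2\alpha,\ H(c_I,y_I)]$. The denominator is positive and lies in $[H(I^+,y_I),\ H(I^+,y_I)+2\alpha]$. Hence $\rho_I\in[0,1]$ and
$$0\le H(c_I,y_I)-\rho_IH(I^+,y_I)\le4\alpha.$$
So the number $e_I=F_1(c_I)-\rho_IF_1(I^+)$ satisfies
$$e_I\ge0,\qquad F_2(y_I)\,e_I\le4\alpha.\tag{12}$$
If $F_2(y_I)=0$, then $\rho_I=0$, and (12) still holds.

Define estimates from the root downward by
$$\hat F_1(1)=1,\qquad\hat F_1(c_I)=\rho_I\hat F_1(I^+).$$
A right child has the same maximum as its parent, so this defines $\hat F_1$ at the maximum of every live node. The errors satisfy
$$(F_1-\hat F_1)(c_I)=e_I+\rho_I\,(F_1-\hat F_1)(I^+).$$

Let $(x,y)\in\mathcal A$. Every ancestor $I$ of the leaf $\{x\}$ is live and has $y_I\ge y$. Applying the recursion and (12) along this path gives
$$0\le\hat F_1(x)\le F_1(x),\qquad F_2(y)\big(F_1(x)-\hat F_1(x)\big)\le4h\alpha.\tag{13}$$
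The symmetric procedure gives
$$0\le\hat F_2(y)\le F_2(y),\qquad F_1(x)\big(F_2(y)-\hat F_2(y)\big)\le4h\alpha.\tag{14}$$

### 5.3 Estimating the objective

Put $A_i(x)=\int_0^xF_i(u)\,du$, so that $0\le A_i\le F_i$. Line measurements along $y=1$ and $x=1$ give $\hat A_1,\hat A_2$ with error at most $2\alpha$ on the grid. Following (8), define
$$\hat f(x,y)=(1-x-y)\hat F_1(x)\hat F_2(y)+\kappa\hat A_1(x)\hat F_2(y)+\kappa\hat F_1(x)\hat A_2(y).$$
At an active point, (13) and (14) give
$$0\le F_1F_2-\hat F_1\hat F_2=F_2(F_1-\hat F_1)+\hat F_1(F_2-\hat F_2)\le8h\alpha,$$
$$|A_1F_2-\hat A_1\hat F_2|\le A_1(F_2-\hat F_2)+|A_1-\hat A_1|\le4h\alpha+2\alpha.$$
The third term of $\hat f$ is symmetric to the second. Thus $|\hat f-f|\le16h\alpha+4\alpha\le\varepsilon$ on $\mathcal A$.

### 5.4 Total cost

By (F3), the measurements for node $I$ have gap at most $8\varepsilon+d(I)$. By (F2), the widths of the live nodes on one level sum to at most 2. Including the two line measurements, phase $\varepsilon$ therefore costs
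$$O\Big(\frac{\iota}{\alpha^2}(\varepsilon K+h)\Big)=\tilde O\Big(\frac K\varepsilon+\frac1{\varepsilon^2}\Big)=\tilde O(K^2).$$
There are $O(\log T)$ phases, and the remaining rounds cost $4\varepsilon_0T=\tilde O(T/K)$.

So Proposition 4 applies with $\mathcal R=\tilde O(T^{2/3})$. Lemma 7 and weak duality give $v\ge\mathrm{OPT}-2(1+\bar\lambda)/K$. Theorem 3 follows. ∎

## 6. The lower bound: proof of Theorem 2

We return to the coordinates $(p,q)$. We hide one useful seller price among many decoys that look identical until they have been located precisely. This refines the single-needle idea of [1].

Set
$$w=1/T,\qquad M=\lfloor\sigma/T^2\rfloor,\qquad\Lambda=\ln(M/T),\qquad n=\lceil(10T/\Lambda)^{1/3}\rceil.$$
For $T\ge64$ and $\sigma\ge T^7$, we have $\Lambda\ge\frac12\ln\sigma\ge20\ln2$.

### 6.1 The instances

Divide $[\frac12,\frac12+w)$ into $3n$ equal *clusters*. Divide each cluster into $M$ equal half-open *slots*. A vector $u\in\{1,\dots,M\}^{3n}$ marks one slot in each cluster.

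Let $\nu_u$ be the law obtained by choosing a uniform cluster and then a uniform point in the right half of its marked slot. Define $\nu_{u,i}$ in the same way, except that cluster $i$ uses the left half. Call the marked slot of cluster $i$ the *needle*.

The law $\mathcal P_{u,i}$ is an equal mixture of three types. Within each type, $s$ and $b$ are independent.

| Type | Seller value $s$ | Buyer value $b$ |
|---|---|---|
| $0$ | uniform on $[0,w]$ | uniform on $[\frac14,\frac14+w]$ |
| $+$ | $\nu_{u,i}$ | uniform on $[\frac34,\frac34+w]$ |
| $-$ | $\nu_u$ | uniform on $[\frac14,\frac14+w]$ |

Its joint density is at most $M/w^2\le\sigma$. The *null law* $\mathcal P_u$ is the same, except that type $+$ also uses $\nu_u$.

Call clusters $n+1,\dots,2n$ the *middle* clusters. Choose their marks independently and uniformly, and fix all other marks to be 1. Choose $i$ independently and uniformly among the middle clusters.

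### 6.2 The learner must find the needle

Fix $(p,q)$. Let $m_0,m_+,m_-$ be the trade probabilities conditional on each type. The value $b-s$ is within $w$ of $\frac14$, $\frac14$ and $-\frac14$, respectively. Hence
$$\big|G(p,q)-(m_0+m_+-m_-)/12\big|\le w.$$
Let $\beta$ be the probability that a uniform point of $[\frac14,\frac14+w]$ is at least $q$, and let $F=\nu_u([0,p])$. Then
$$m_0\le\beta,\qquad m_-=\beta F,\qquad m_+\le F+\tfrac1{3n}\mathbf 1\{p\in\text{needle}\}.$$
Since $\beta+F-\beta F\le1$,
$$G(p,q)\le\frac1{12}+w+\frac{\mathbf 1\{p\in\text{needle}\}}{36n}.\tag{15}$$

Now consider two price pairs.

- With $p$ at the midpoint of the needle and $q=\frac14$, we have $m_0=1$ and $m_+-m_-=\frac1{3n}$. So $G\ge\frac1{12}+\frac1{36n}-w$ and $\Pi\ge-(\frac14+w)$.
- With $(p,q)=(w,\frac14)$, we have $G\ge\frac1{12}-w$ and $\Pi=\frac13(\frac14-w)$.

Mixing them with weights $\frac15$ and $\frac45$ gives expected profit at least $\frac1{60}-\frac{7w}{15}\ge0$. Thus $\mathrm{OPT}\ge\frac1{12}+\frac1{180n}-w$.

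Let $E_i$ be the event that some posted seller price lies in the marked slot of cluster $i$. By (15),
$$R_T\ge\frac T{180n}-\frac T{36n}\mathbf 1_{E_i}-2.\tag{16}$$

### 6.3 The needle is rarely found

By conditioning on its internal randomness, assume that the algorithm is deterministic. Let it observe
$$O_t=(\text{type},\ b_t,\ \mathbf 1\{s_t\le p_t\}),$$
which includes the feedback allowed in Theorem 2. Write $O=(O_1,\dots,O_T)$.

When $p_t$ is outside the needle, $O_t$ has the same conditional law under $\mathcal P_{u,i}$ and $\mathcal P_u$. The two runs can therefore be coupled until the first hit, and $E_i$ has the same probability under both laws. We bound it under the null law with random $u$.

Given the past, $p_t$ is fixed. The law of $O_t$ depends on $u$ only if $p_t$ lies in a middle cluster $j$. In that case it depends on $u$ only through the seller's bit for types $\pm$. This bit is Bernoulli with a parameter in
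$$\Big[\frac{j-1}{3n},\frac j{3n}\Big]\subseteq\Big[\frac13,\frac23\Big].$$
For two parameters $a,a'$ in that interval,
$$\mathrm{KL}\big(\mathrm{Ber}(a)\,\|\,\mathrm{Ber}(a')\big)\le\frac{(a-a')^2}{a'(1-a')}\le\frac1{2n^2}.$$
Mutual information is at most the average divergence from any fixed reference law. So the chain rule gives $\mathrm I(u;O)\le T/(2n^2)$. Since the marks are independent,
$$\sum_{j=n+1}^{2n}\mathrm I(u_j;O)\le\frac T{2n^2}.\tag{17}$$

A transcript hits at most $T$ slots. If $u_j$ and $O$ were independent, $E_j$ would therefore have probability at most $T/M$. Applying data processing to the indicator of $E_j$ gives
$$\mathrm I(u_j;O)\ge\Pr(E_j)\ln(M/T)-\ln2.$$
Average over the middle clusters and use (17):
$$\Pr(E_i)\le\frac{T/(2n^3)+\ln2}{\Lambda}\le\frac1{20}+\frac1{20}=\frac1{10}.$$

By (16), the expected regret averaged over $(u,i)$ is at least $T/(360n)-2$. Finally,
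$$\frac Tn\ge\frac12\min\{T,\ T^{2/3}(\Lambda/10)^{1/3}\},\qquad\Lambda\ge\tfrac12\ln\sigma.$$
Some instance attains at least the average, which proves Theorem 2. ∎
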